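\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,a4wide}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\Edges}{\operatorname{Edges}}
\newcommand{\card}{\operatorname{card}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Sd}{\mathcal{S}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}

\begin{document}

\title{Rectangular polygonal Markov fields are not exactly solvable:
arithmetic of the free energy and of the magnetisation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\paragraph{Abstract} {\it The polygonal Markov fields of Arak and Surgailis are continuum
counterparts of the planar Ising model. Schreiber proposed to look for an exact formula for
their free energy, at least for rectangular fields, whose edges follow two directions. We
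prove that at low temperatures the free energy and the spontaneous magnetisation of the
rectangular field satisfy no algebraic differential equation. This remains true if the
coefficients of the equation, and the parametrisation of the temperature, may involve arbitrary
power series with moderately growing denominators, such as theta products or the free energies
of lattice Ising models in any dimension and any field. The obstruction is arithmetic. The low
temperature series have rational coefficients, and these obey congruences which force their
denominators to grow like $\exp(n^{2+o(1)})$. It follows that generic homogeneous polygonal
fields are not solvable either.}

\section{Introduction}

Polygonal Markov fields go back to Arak \cite{A1}, and their theory was built by Arak \&
Surgailis \cite{AS1} and Arak, Clifford \& Surgailis \cite{ACS}. In the version with nodes of
order two, the only one considered here, the field is a random family of disjoint polygonal
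contours, each paying an energy proportional to its length. At one special temperature the
field is consistent, its linear sections are Poisson and its partition function is explicit. At
low temperatures it behaves like the Ising model, with spontaneous magnetisation (Nicholls,
\cite{N1}; Schreiber, \cite{SC05}) and phase separation (Schreiber, \cite{SC06}).

Schreiber \cite{SC08,SC10} extended the model to general activity measures and found exact
expressions for higher order correlations at the consistent temperature. In the introduction to
\cite{SC08} he named a further goal, an exact formula for the free energy, at least in the
rectangular case. Together with a formula for the magnetisation, this would do for polygonal
fields what Onsager \cite{ON} and Yang \cite{YA} did for the Ising model. To our knowledge the
problem has remained open. We show that it has a negative answer.
\begin{itemize}
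\item We expand the free energy and the logarithm of the magnetisation of the rectangular field
in convergent low temperature series with rational coefficients. For every $j\ge0$ and every
large prime $p$ we determine the exact power of $p$ in the denominator of the coefficient with
index $2p+j$ (Theorem \ref{CONG}).
\item We deduce that neither function satisfies an algebraic differential equation, even with
coefficients in a large ring of {\it tame} power series and after any tame change of the
temperature variable (Theorem \ref{MAIN}). Thus no formula of Onsager's type exists, and no
formula in terms of the infinite products which appear in Baxter's solutions \cite{BA}.
\item We show that, for every homogeneous activity measure, adding a multiple of the rectangular
one gives a field whose free energy satisfies no algebraic differential equation, with at most
countably many exceptional multiples (Theorem \ref{GEN}).
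\end{itemize}

Solvability of lattice models has been studied in similar terms. Guttmann \& Enting \cite{GE}
proposed to detect non-solvability from the poles of the coefficients of anisotropic series, and
Rechnitzer \cite{RE} proved in this way that the anisotropic generating function of
self-avoiding polygons is not holonomic. Recently Luo \& Tian \cite{LT1,LT2} proved that the
free energy and the magnetisation of the square lattice Ising model in a non-zero field satisfy
no algebraic differential equation. For the three-dimensional Ising model see Tu \cite{TU} and
Li, Li, Qi \& Sun \cite{LLQS}. The conclusion reached here is of a stronger kind. All these
Ising series are tame, so the polygonal field would stay unsolved even if they were admitted as
new special functions. In our argument primes in the denominators play the part of the poles of
Guttmann and Enting, with the advantage that they are visible in a function of one variable.

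That differential equations restrict the denominators of their solutions is classical and is
due to Hurwitz \cite{HU}, P\'olya and Popken; see Mahler \cite{MA} and Krattenthaler \& Rivoal
\cite{KR}. We adapt their argument to tame coefficients. The main new step is the proof that
large powers of primes survive the cancellations in the cluster expansion of the field.

Section \ref{DEF} defines the fields and states the main theorem. Section \ref{EXP} derives the
low temperature series and Section \ref{ARITH} proves the congruences for their coefficients.
Section \ref{TAME} treats tame series and completes the proof of the main theorem. Finally,
Section \ref{GENS} passes to general homogeneous fields and says what is left open.

\section{Polygonal Markov fields and exact solvability}\label{DEF}

We follow the notation of \cite{SC08}. Write $[[B]]$ for the set of straight lines hitting
$B\subseteq\R^2$. An {\it activity measure} is a measure $\M$ on lines which is finite on
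$[[B]]$ for bounded $B$ and vanishes on $[[\{x\}]]$ for each point $x$. In this paper $\M$ is
{\it homogeneous}, that is, translation invariant. The Haar measure gives the isotropic Arak
field. The {\it standard rectangular} measure $\M_\square$ is the sum of the Lebesgue measures
on horizontal lines and on vertical lines. Every rectangular field, homogeneous or not, is
carried to the standard one by a change of coordinates, see Section 2 in \cite{SC08}.

Let $D=(-r_1,r_1)\times(-r_2,r_2)$. An {\it admissible configuration} in $D$ is a finite graph
$\gamma$ in $\bar D$ with straight, non-crossing, pairwise non-colinear edges, whose vertices
have degree two in $D$ and degree one on $\partial D$. Its energy is
$L^{\M}(\gamma)=\sum_{e\in\Edges(\gamma)}\M([[e]])$, which in the standard rectangular case is
the total length. The polygonal field $\mathcal{A}^{\M;\beta}_D$ at inverse temperature $\beta$
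has law proportional to
\begin{equation}\label{GIBBS}
 \exp(-\beta L^{\M}(\gamma))\prod_{e\in\Edges(\gamma)}\M(dl[e]),
\end{equation}
where $l[e]$ is the line carrying $e$. The product means that we integrate over unordered finite
sets of lines and sum over the admissible configurations with exactly one edge on each of them.
Let $\Xi_D$ be the total mass of (\ref{GIBBS}). Restricting to configurations without boundary
vertices we obtain the empty boundary field $\mathcal{A}^{\M;\beta}_{D|\emptyset}$ and the mass
$\Xi_{D|\emptyset}$. The partition functions of \cite{SC08} differ from these masses by the
boundary factor $\exp(-\M([[D]]))$.

Let $\sigma(\gamma)$ be $+1$ or $-1$ according as the origin is surrounded by an even or an odd
number of contours of $\gamma$. The {\it free energy} and the {\it spontaneous magnetisation}
are
\begin{equation}\label{FM}
 f^{\M}(\beta)=\lim_{r_1,r_2\to\infty}\frac{\log\Xi_D}{4r_1r_2},\qquad
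 m(\beta)=\lim_{r_1,r_2\to\infty}\mathbb{E}\,
 \sigma\big(\mathcal{A}^{\M_\square;\beta}_{D|\emptyset}\big).
\end{equation}
We omit the customary factor $-1/\beta$ in the free energy and write $f=f^{\M_\square}$. The one
known exact value is $f(1)=1$, at the consistent temperature; see Theorem 1 in \cite{SC08}.

To say what counts as an exact solution we use two notions. A series $Y\in\C[[u]]$ is {\it
differentially algebraic} over a subring of $\C[[u]]$ if $P(Y,Y',\ldots,Y^{(r)})=0$ for some
non-zero polynomial $P$ with coefficients in this subring. Over $\C[u]$ this covers algebraic,
elementary, elliptic, modular and Painlev\'e functions, holonomic functions such as Onsager's
integral, and their compositions and inverses.

A series $g=\sum g_nu^n\in\C[[u]]$ will be called {\it tame} if there are a finitely generated
ring $\Omega\subset\C$, an exponent $\alpha<2$ and positive integers $q_n$ such that
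\begin{equation}\label{TAMEDEF}
 q_ng_k\in\Omega\ \mbox{ for all } k\le n,\qquad \log q_n=O(n^\alpha).
\end{equation}
Tame series form a ring $\T$, see Lemma \ref{CLOS}. It contains every series with coefficients in
a finitely generated ring, for instance theta products and their multiple analogues. It contains
the logarithm of every such series with constant term $1$, with
$q_n=\operatorname{lcm}(1,\ldots,n)$. For the same reason it contains the low temperature series
for the free energy of the Ising model on $\Z^d$ in a fixed field, whose $n$th coefficient is an
integer combination of $n$th coefficients of logarithms of finite volume partition functions.
Factorial denominators are allowed as well.

\begin{theorem}\label{MAIN}
For $\beta\ge10$ the limits $f(\beta)$ and $m(\beta)$ exist, and
$$ f(\beta)=F(u),\qquad \log m(\beta)=G(u),\qquad u=\frac{1}{4\beta^2}, $$
where $F$ and $G$ are convergent power series with rational coefficients. Neither $F$ nor $G$ is
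differentially algebraic over $\T$. The same is true of $F\circ X$ and $G\circ X$ for every
non-zero tame series $X$ with $X(0)=0$.
\end{theorem}

The last assertion excludes parametric solutions, in which the temperature and the free energy
are both expressed through an auxiliary variable such as an elliptic nome.

\begin{corollary}\label{NOADE}
Neither $f$ nor $m$ satisfies, on any subinterval of $(10,\infty)$, an equation
$P(\beta,y,y',\ldots,y^{(r)})=0$ with $P$ a non-zero complex polynomial. Moreover, none of the
series in Theorem \ref{MAIN} can be obtained from tame series by finitely many algebraic
operations, differentiations, quadratures and solutions of algebraic differential equations with
previously constructed coefficients.
\end{corollary}

\paragraph{Proof}
In the variable $z=1/\beta$ we have $f=F(z^2/4)$, which is analytic for $|z|<1/10$. An equation
on an interval therefore becomes an identity of power series in $z$, contrary to Theorem
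\ref{MAIN} with $X(z)=z^2/4$. If $m$ satisfied such an equation, so would $\log m$, and the same
argument applies. Each of the operations listed raises the transcendence degree of a differential
field by a finite amount. The derivatives of a series obtained in this way are thus algebraically
dependent over the fraction field of $\T$, which Theorem \ref{MAIN} excludes. $\Box$

\section{Low temperature expansion}\label{EXP}

\subsection{Cluster expansion for homogeneous activity measures}

A connected admissible configuration will be called a {\it polymer}. It is either a closed
contour or a path with both ends on $\partial D$. Let $\Theta^{[\beta]}$ be the measure
(\ref{GIBBS}) restricted to polymers. The following bounds come from a crude form of the random
walk representation in Section 8 of \cite{SC08}.

\begin{lemma}\label{MASS}
Under $\Theta^{[5]}$, and for every $D$,
\begin{enumerate}
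\item the polymers meeting a segment $e$ have mass at most $4\M([[e]])$,
\item the polymers with ends on $\partial D$ have mass at most $4\M([[D]])$,
\item the closed contours with a vertex in a bounded set $B$ have mass at most $2\M([[B]])^2$.
\end{enumerate}
\end{lemma}

\paragraph{Proof}
Suppose we move along a ray from a point $x$ and turn onto a line $l'$ which hits the ray at
$x'$. The image of $\M$ under $l'\mapsto\M([[\overline{xx'}]])$ is the Lebesgue measure on an
interval starting at $0$. The integral of the weight $\exp(-5\M([[\overline{xx'}]]))$ over $l'$
and over the two directions along $l'$ is therefore at most $2/5$. Hence walks with $k$ turns
from a given point in a given direction have mass at most $(2/5)^k$, if the weight of the last
segment is discarded.

A polymer meeting $e$ has an edge which crosses $e$, on some line $l\in[[e]]$. If the polymer is
closed, it is determined by $l$ and by a walk with $k\ge2$ turns from $l\cap e$ in a fixed
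direction, the last segment ending on $l$. Otherwise it is determined by $l$ and by two walks in
opposite directions, whose last segments end on $\partial D$. The first claim follows since
$\sum_{k\ge2}(2/5)^k+(5/3)^2<4$. For the second, start at one of the two points of
$l\cap\partial D$, which gives the bound $2\cdot\frac53\M([[D]])$. For the third, choose the two
lines meeting at the vertex, start along one of them in either direction, and make $k\ge1$ turns
before closing on the other. This gives the bound $2\cdot\frac23\M([[B]])^2$. $\Box$

\medskip
Put $\zeta(\theta,\theta')=-1$ if the polymers $\theta,\theta'$ intersect and
$\zeta(\theta,\theta')=0$ otherwise. Let
$$ \varphi(\theta_1,\ldots,\theta_k)=\sum_{\mathcal{G}}\ \prod_{\{a,b\}\in\mathcal{G}}
   \zeta(\theta_a,\theta_b), $$
the sum running over connected graphs $\mathcal{G}$ on $\{1,\ldots,k\}$. This is an integer, and
it vanishes unless $\theta_1\cup\ldots\cup\theta_k$ is connected. We use the criterion of
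Koteck\'y \& Preiss \cite{KP} in the form given by Ueltschi \cite[Theorem 1]{UE}. Let $\nu$ be a
signed measure on polymers and let $a\ge0$ be a function with $\int e^{a}d|\nu|<\infty$ and
\begin{equation}\label{KPC}
 \int|\zeta(\theta,\theta')|\,e^{a(\theta')}\,|\nu|(d\theta')\le a(\theta)
 \quad\mbox{for all }\theta.
\end{equation}
Then, with absolute convergence,
\begin{equation}\label{CE}
 \sum_{k\ge0}\frac1{k!}\int\prod_{b<c}(1+\zeta(\theta_b,\theta_c))\,d\nu^{\otimes k}
 =\exp\Big(\sum_{k\ge1}\frac1{k!}\int\varphi\,d\nu^{\otimes k}\Big),
\end{equation}
and for every $\theta_1$
\begin{equation}\label{CEB}
 \sum_{k\ge1}\frac1{(k-1)!}\int|\varphi(\theta_1,\ldots,\theta_k)|\,
 |\nu|(d\theta_2)\ldots|\nu|(d\theta_k)\le e^{a(\theta_1)}.
\end{equation}

We regard $\Psi^{[\beta]}=\sum_{k\ge1}\varphi\cdot(\Theta^{[\beta]})^{\otimes k}/k!$ as a signed
measure on unordered finite families of polymers, called {\it clusters}. For a cluster $\kappa$
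of closed contours put $\sigma(\kappa)=\prod_{\theta\in\kappa}\sigma(\theta)$, and call its
lexicographically smallest vertex its {\it root}.

\begin{theorem}\label{SERIES}
Let $\M$ be homogeneous and $\beta\ge10$. Then $f^{\M}(\beta)$ exists, is unchanged if $\Xi_D$
is replaced by $\Xi_{D|\emptyset}$, and is given by the absolutely convergent series
\begin{equation}\label{AN}
 f^{\M}(\beta)=\sum_{n\ge3}a_n(\M)\,\beta^{2-n}.
\end{equation}
Here $a_n(\M)$ is the $\Psi^{[1]}$-mass of the clusters of closed contours in $\R^2$ which have
$n$ edges in all and are rooted in $[0,1)^2$. The $|\Psi^{[\beta']}|$-mass of these clusters is
finite for every $\beta'>0$. For $\M=\M_\square$ we also have
\begin{equation}\label{LOGM}
 \log m(\beta)=\int(\sigma(\kappa)-1)\,\Psi^{[\beta]}(d\kappa),
\end{equation}
an absolutely convergent integral over all clusters of closed contours in $\R^2$.
\end{theorem}

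\paragraph{Proof}
Take $a=4L^{\M}$. For $\beta\ge10$ we have $e^{a}\Theta^{[\beta]}\le e^{-L^{\M}}\Theta^{[5]}$.
By Lemma \ref{MASS}, the assumptions of the criterion hold for every $\nu$ with
$|\nu|\le\Theta^{[\beta]}$; to get (\ref{KPC}), sum the first bound over the edges of $\theta$.
For $\nu=\Theta^{[\beta]}$ the left side of (\ref{CE}) is $\Xi_D$, since colinear edges occur on
a null set. Restricting $\nu$ to closed contours gives $\Xi_{D|\emptyset}$. By (\ref{CEB}), for
each set $E$ of polymers,
\begin{equation}\label{PSIB}
 |\Psi^{[\beta]}|(\{\kappa:\ \kappa\cap E\ne\emptyset\})\le\int_Ee^{-L^{\M}}d\Theta^{[5]}.
\end{equation}
For closed contours this bound extends to the whole plane by monotone convergence.

The difference $\log\Xi_D-\log\Xi_{D|\emptyset}$ is the mass of the clusters containing a polymer
with ends on $\partial D$. By (\ref{PSIB}) and Lemma \ref{MASS} it is $O(r_1+r_2)$. In the whole
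plane $\Psi^{[\beta]}$ is translation invariant, and the clusters rooted in $[0,1)^2$ have finite
$|\Psi^{[\beta]}|$-mass. Thus $\Psi^{[\beta]}$ is the product of the Lebesgue measure for the root
and of a finite signed measure $\Psi_0$ on clusters rooted at the origin, and
$$ \log\Xi_{D|\emptyset}=\int\operatorname{Area}(\{x:\ x+\kappa\subset D\})\,\Psi_0(d\kappa). $$
By dominated convergence, $f^{\M}(\beta)$ exists and is the total mass of $\Psi_0$. Dilating the
plane by the factor $\beta$ shows that clusters with $n$ edges contribute $a_n(\M)\beta^{2-n}$.
The same scaling applied to $|\Psi^{[\beta]}|$ gives the finiteness statement.

Finally, apply (\ref{CE}) to $\sigma\Theta^{[\beta]}$ and to $\Theta^{[\beta]}$, both restricted
to closed contours. The logarithm of the expectation in (\ref{FM}) is then the integral
(\ref{LOGM}) restricted to clusters in $D$. A contour surrounding the origin meets
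$[k,k+1]\times\{0\}$ for some integer $k\ge0$, and then has length at least $k$. By (\ref{PSIB})
and Lemma \ref{MASS}, the clusters with $\sigma(\kappa)\ne1$ have $|\Psi^{[\beta]}|$-mass at most
$4\sum_{k\ge0}e^{-k}$, so we may pass to the limit. $\Box$

\subsection{The series for rectangular fields}

A {\it diagram} of size $n$ is a subset $A$ of $\{1,\ldots,n\}^2$ with exactly two points in each
row and in each column. Joining the two points of each row and of each column by an edge, we
obtain a family of closed rectilinear {\it cycles}. These may cross themselves and each other,
always at interior points of a horizontal and a vertical edge. Diagrams consisting of one simple
cycle are known as permutominoes, see \cite{DFPR}. Put $I(A)=1$ if $A$ has no crossings and
$I(A)=0$ otherwise. Put $U(A)=0$ if some cycle crosses itself, and otherwise let $U(A)$ be the
value of $\varphi$ on the cycles of $A$.

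Call a column {\it opening} if both its points are left ends of horizontal edges, {\it closing}
if both are right ends, and {\it neutral} otherwise. Let $2H_i$ be the number of horizontal edges
passing between columns $i$ and $i+1$, with $H_0=H_n=0$. Then $H_i-H_{i-1}$ is $1$, $-1$ or $0$
according to the type of column $i$, so that
\begin{equation}\label{HB}
 0\le H_i\le\min(i,n-i).
\end{equation}
The types of rows and the numbers $V_k$ are defined likewise, by means of lower and upper ends of
vertical edges. If $U(A)\ne0$ then the union of the cycles is connected, and so $H_i,V_k\ge1$ for
$1\le i,k<n$. Finally, put
$$ \sigma_A(i,k)=(-1)^{\card(A\cap([1,i]\times[1,k]))}. $$

\begin{theorem}\label{COEF}
The series of Theorem \ref{MAIN} are $F(u)=\sum_{n\ge2}b_nu^{n-1}$ and
$G(u)=\sum_{n\ge2}c_nu^n$, where
\begin{equation}\label{BC}
 b_n=\sum_A\frac{U(A)}{\prod_{i=1}^{n-1}H_iV_i},\qquad
 c_n=\sum_A\frac{U(A)}{\prod_{i=1}^{n-1}H_iV_i}\sum_{i,k=1}^{n-1}\frac{\sigma_A(i,k)-1}{H_iV_k},
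\end{equation}
and $A$ runs over the diagrams of size $n$ with $U(A)\ne0$.
\end{theorem}

\paragraph{Proof}
A cluster with $n$ horizontal edges has $n$ vertical ones. Outside a null set it is described by
the abscissae $x_1<\ldots<x_n$ of its vertical edges, the ordinates $y_1<\ldots<y_n$ of its
horizontal edges, and a diagram $A$. With $\xi_i=x_{i+1}-x_i$ and $\eta_k=y_{k+1}-y_k$, the
measure $\Psi^{[\beta]}$ takes the form
$$ U(A)\exp\Big(-2\beta\sum_{i<n}H_i\xi_i-2\beta\sum_{k<n}V_k\eta_k\Big)\,
   dx_1\,dy_1\,d\xi\,d\eta . $$
Integrating over $\xi$ and $\eta$ we get the contribution $b_nu^{n-1}$ per unit area.

Now let the origin lie in $(x_i,x_{i+1})\times(y_k,y_{k+1})$. The downward ray from the origin
crosses one edge for each of the first $k$ rows having exactly one point in the first $i$
columns. Hence $\sigma(\kappa)=\sigma_A(i,k)$. The positions $(x_1,y_1)$ for which the origin lies
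in this cell have area $\xi_i\eta_k$, and this factor multiplies the integral by $u/(H_iV_k)$.
Outside all such cells $\sigma(\kappa)=1$. The formula for $c_n$ now follows from (\ref{LOGM}).
$\Box$

\medskip
For example, one rectangle and four L-shaped hexagons give $b_2=1$ and $b_3=4$. In size $4$ there
are $18$ simple cycles with $\prod H_iV_i=1$, eight with $\prod H_iV_i=2$, and seven pairs of
crossing rectangles with $\prod H_iV_i=4$. Thus $F(u)=u+4u^2+\frac{81}{4}u^3+\ldots$

\section{Arithmetic of the coefficients}\label{ARITH}

The denominators in (\ref{BC}) contain high powers of primes. Since $U$ changes sign, these might
cancel, and the purpose of this section is to show that they do not. A congruence modulo $p$
between rational numbers is understood to include the statement that $p$ does not divide their
denominators.

\begin{theorem}\label{CONG}
For each $j\ge0$ there are positive integers $N_j$ and $N_j'$, not exceeding
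$(j+1)^2(3j+4)^{6j+8}$, such that for every odd prime $p>j$
$$ p^{2j+2}\,b_{2p+j}\equiv N_j,\qquad p^{2j+4}\,c_{2p+j}\equiv-2N_j'\pmod p. $$
\end{theorem}

For integers $p\ge1$ and $j\ge0$ let $\Sd(p,j)$ be the set of diagrams of size $n=2p+j$ whose
first $p$ columns are opening, next $j$ columns neutral and last $p$ columns closing, and whose
rows follow the same pattern. For $A\in\Sd(p,j)$ put
$$ w(A)=\card\{(i,k):\ p\le i,k\le p+j,\ \sigma_A(i,k)=-1\}. $$
The proof has three steps. Only $\Sd(p,j)$ contributes to the leading power of $p$. Modulo $p$
the signed weight $U$ can then be replaced by the indicator $I$. The resulting count does not
depend on $p$.

\begin{lemma}\label{LEAD}
For a prime $p>j$ and $n=2p+j$ we have
$$ p^{2j+2}b_n\equiv\sum_{A\in\Sd(p,j)}U(A),\qquad
   p^{2j+4}c_n\equiv-2\sum_{A\in\Sd(p,j)}U(A)w(A)\pmod p. $$
\end{lemma}

\paragraph{Proof}
By (\ref{HB}) we have $H_i<2p$. So in each term of (\ref{BC}) the prime $p$ divides $H_i$ only if
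$H_i=p$, and this requires $p\le i\le p+j$. All these $j+1$ values equal $p$ if and only if the
columns follow the pattern defining $\Sd(p,j)$. The same holds for rows. Hence $p$ divides
$\prod H_iV_i$ at most $2j+2$ times, with equality exactly when $A\in\Sd(p,j)$. In that case
$\prod H_iV_i=p^{2j+2}((p-1)!)^4$, and $((p-1)!)^4\equiv1$ by Wilson's theorem. In $c_n$ the
further factor $H_iV_k$ is divisible by $p^2$ exactly when $H_i=V_k=p$, which for $A\in\Sd(p,j)$
means $p\le i,k\le p+j$. $\Box$

\begin{lemma}\label{SHUF}
For every prime $p$ and every $j\ge0$, with all sums taken over $A\in\Sd(p,j)$,
$$ \sum U(A)\equiv\sum I(A),\qquad \sum U(A)w(A)\equiv\sum I(A)w(A)\pmod p. $$
\end{lemma}

\paragraph{Proof}
For a set $B$ of cycles of $A$ let $A_B$ be the diagram which they form after the empty rows and
columns are deleted, and let $B^c$ be the set of the remaining cycles. Let $\theta_*$ be the cycle
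through the last column. We claim that
\begin{equation}\label{IU}
 I(A)-U(A)=\sum_{B\ni\theta_*,\ B^c\ne\emptyset}U(A_B)\,I(A_{B^c}).
\end{equation}
If some cycle crosses itself, all terms vanish. Otherwise $I(A)=\prod(1+\zeta(\theta,\theta'))$,
the product running over pairs of distinct cycles. Expand it as a sum over graphs and sort the
graphs by the connected component $B$ of $\theta_*$. This gives (\ref{IU}).

Consider the pairs $(A,B)$ with $A\in\Sd(p,j)$ and $B$ as in (\ref{IU}). Paint the columns used by
$B$ red and the other columns blue. The leftmost column of any cycle is opening, so it is among
the first $p$ columns. The number $k$ of red columns among the first $p$ therefore satisfies
$0<k<p$.

Call two pairs equivalent if one arises from the other by a permutation of the first $p$ columns
which keeps the order of the red ones and the order of the blue ones. Such a permutation does not
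change $A_B$ or $A_{B^c}$. The type of each column and each row can be read off from these two
diagrams, so the new diagram is again in $\Sd(p,j)$. The last column stays red. Moreover
$\sigma_A(i,\cdot)$ is unchanged for $i\ge p$, and hence so is $w(A)$. An equivalence class
contains exactly one pair for each choice of the $k$ red positions. It thus has $\binom pk$
elements, a multiple of $p$. Summing (\ref{IU}) over $A$, with weight $1$ or $w(A)$, proves the
lemma. $\Box$

\begin{lemma}\label{RIGID}
Let $p>j$ be integers. Every diagram $A\in\Sd(p,j)$ without crossings contains the four corners
$(1,1)$, $(1,n)$, $(n,1)$, $(n,n)$, where $n=2p+j$.
\end{lemma}

\paragraph{Proof}
Call the first $p$ rows {\it low}, the next $j$ rows {\it middle} and the last $p$ rows {\it
high}. Low rows contain only lower ends of vertical edges and high rows only upper ends. In the
same way the first $p$ columns contain only left ends of horizontal edges.

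We first show that the lower point of column $1$ is in a low row. If not, it is in a middle row
$y$. The horizontal edge starting at $(1,y)$ ends beyond column $p$. As there are no crossings,
the vertical edge in each of the columns $2,\ldots,p$ lies strictly above or strictly below row
$y$. In the first case its lower end is in a middle row, and in the second case its upper end is.
So each of the first $p$ columns has a point in a middle row. These $p$ points are left ends of
horizontal edges, and therefore lie in different rows. This contradicts $p>j$.

Thus the lower point of column $1$ is $(1,y)$ with $y\le p$. Exchanging rows and columns, the left
point of row $1$ is $(x,1)$ with $x\le p$. Suppose $(1,1)\notin A$, so that $x,y>1$. The
horizontal edge from $(1,y)$ ends beyond column $p$ and the vertical edge from $(x,1)$ ends above
row $p$. They cross at $(x,y)$, which is impossible. Hence $(1,1)\in A$. The other corners follow
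because $\Sd(p,j)$ is invariant under the reflections of the square. $\Box$

\paragraph{Proof of Theorem \ref{CONG}}
Surrounding a diagram by a rectangle maps the crossing-free diagrams of $\Sd(p,j)$ injectively to
those of $\Sd(p+1,j)$. For $p>j$ this map is onto by Lemma \ref{RIGID}. It reverses all the signs
counted by $w$, so applying it twice preserves $w$. Consequently
$$ N_j=\sum_{A\in\Sd(p,j)}I(A),\qquad N_j'=\sum_{A\in\Sd(p,j)}I(A)w(A) $$
have the same values for all odd integers $p>j$. The congruences follow from Lemmas \ref{LEAD}
and \ref{SHUF}.

For positivity, take the diagram of size $j+2$ made of $(1,1)$ and of the points $(x,y)$ with
$x+y\in\{j+3,j+4\}$. It is a staircase polygon without crossings and belongs to $\Sd(1,j)$.
Surrounding it by $p-1$ rectangles we get a crossing-free $A\in\Sd(p,j)$ with
$\sigma_A(p,p)=(-1)^p=-1$. Hence $N_j,N_j'\ge1$. For the upper bound choose the odd
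$p\in\{j+1,j+2\}$. Then $n\le3j+4$, there are at most $n^{2n}$ diagrams of size $n$, and
$w\le(j+1)^2$. $\Box$

\begin{corollary}\label{DENOM}
Let $d_n$ be the least common denominator of $b_2,\ldots,b_n$, or that of $c_2,\ldots,c_n$, and
let $d_n^*$ be its largest divisor having only prime factors greater than $n/4$. There are
constants $c,C>0$ such that for all large $n$
$$ c\,n^2/\log n\le\log d_n^*\le\log d_n\le Cn^2. $$
\end{corollary}

\paragraph{Proof}
By (\ref{BC}), $d_n$ divides $\operatorname{lcm}(1,\ldots,n)^{2n}$, which gives the upper bound.
For the lower bound put $j=\lfloor\varepsilon n/\log n\rfloor$. We have
$\log(N_jN_j')=O(j\log j)$, so we can fix $\varepsilon>0$ such that $\log(N_jN_j')\le n/48$ for
all large $n$. By the prime number theorem, the sum of $\log p$ over the primes $n/4<p\le n/3$ is
asymptotic to $n/12$. For large $n$, the primes in this range which do not divide $N_jN_j'$
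therefore contribute at least $n/24$ to the sum. Each of them satisfies $p>j$ and $2p+j\le n$, so
$p^{2j+2}$ divides $d_n^*$ by Theorem \ref{CONG}. Hence $\log d_n^*\ge(j+1)n/12$. $\Box$

\medskip
The case $j=0$ shows where the exclusion of crossings enters. A diagram in $\Sd(p,0)$ consists of
four $p\times p$ permutation matrices, one in each quadrant, and its crossings are their
inversions, counted from the respective corners. If each crossing had weight $q$, the number
$N_0=1$ would be replaced by $\prod_{k=1}^p(1+q+\ldots+q^{k-1})^4$. This is divisible by $p$ for
$q=1$, where contours do not interact, and for $q=-1$, the sign familiar from free fermion
solutions.

\section{Tame series and differential equations}\label{TAME}

Call a sequence $(\Delta_n)_{n\ge0}$ of positive integers a {\it scale} if
$\Delta_a\Delta_b$ divides $\Delta_{a+b}$ for all $a,b\ge0$ and $\log\Delta_n=O(n^\alpha)$ for
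some $\alpha<2$. In particular $\Delta_k$ divides $\Delta_n$ for $k\le n$. The product of two
scales is a scale.

\begin{lemma}\label{CLOS}
A series $g$ is tame if and only if $\Delta_ng_n\in\Omega$ for all $n$, for some scale $\Delta$
and some finitely generated ring $\Omega$. Tame series form a ring, closed under differentiation
and under division by $u$ when the constant term vanishes. If $g$ and $X$ are tame and $X(0)=0$,
then $g\circ X$ is tame. If also $X'(0)=1$, then the compositional inverse of $X$ is tame.
\end{lemma}

\paragraph{Proof}
The condition is clearly sufficient. Conversely, let (\ref{TAMEDEF}) hold with $1<\alpha<2$, and
adjoin $g_0$ to $\Omega$. The integers $q$ with $qg_k\in\Omega$ for all $k\le n$ form an ideal.
Taking $q_n$ to be its positive generator, we have $q_0=1$ and $q_{n-1}\mid q_n$. Put
$$ \Delta_n=\prod_{k=1}^n(q_k/q_{k-1})^{\lfloor n/k\rfloor}. $$
Then $q_n\mid\Delta_n$ and $\Delta_a\Delta_b\mid\Delta_{a+b}$. Summation by parts gives
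$\log\Delta_n\le n\sum_{k\le n}k^{-1}\log(q_k/q_{k-1})=O(n^\alpha)$, so $\Delta$ is a scale.

Finitely many tame series thus admit a common $\Omega$ and a common $\Delta$, which then serve for
their sums and products as well. Derivatives and quotients by $u$ satisfy (\ref{TAMEDEF}) with
$q_{n+1}$ in place of $q_n$. The $n$th coefficient of $g\circ X=\sum_kg_kX^k$ lies in
$\Delta_n^{-2}\Omega$. The $n$th coefficient of the inverse of $X$ is an integer combination of
products $X_{i_1}\cdots X_{i_d}$ with all $i_a\ge2$ and $\sum_a(i_a-1)=n-1$. Here
$\sum_ai_a\le2n$, so this coefficient lies in $\Delta_{2n}^{-1}\Omega$. $\Box$

\medskip
The next lemma is the theorem of P\'olya and Popken with tame instead of polynomial coefficients.
Its proof follows the classical one, based on the recurrence of Hurwitz; compare \cite{MA,KR}.

\begin{lemma}\label{HURW}
If $Y\in\Q[[u]]$ is differentially algebraic over $\T$, then there are a scale $\Delta$ and an
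integer $N\ge1$ such that $\Delta_nY_n\in\Z[1/N]$ for all $n$.
\end{lemma}

\paragraph{Proof}
Let $\T_0$ be the set of series satisfying the conclusion of the lemma. It is a ring containing
$\Q[u]$ and closed under division by $u$ when the constant term vanishes. Put
$\vartheta=u\,d/du$. After multiplication by a power of $u$, the equation for $Y$ takes the form
\begin{equation}\label{ADE}
 P(Y,\vartheta Y,\ldots,\vartheta^rY)=0,
\end{equation}
where $P(y_0,\ldots,y_r)$ is a non-zero polynomial with tame coefficients.

We first reduce to coefficients in $\T_0$. Take $\Omega$ and $\Delta$ common to the coefficient
series of $P$, and let $a\ne0$ be a Taylor coefficient of one of these series. The algebra
generated over $\Q$ by $\Omega$ and $1/a$ is finitely generated. By the Nullstellensatz it has a
homomorphism $\chi$ onto a number field $K$. We have $\chi(a)\ne0$ and
$\chi(\Omega)\subseteq\mathcal{O}_K[1/N]$ for some $N$, where $\mathcal{O}_K$ is the ring of
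integers of $K$. Let $\lambda:K\to\Q$ be a coordinate with respect to an integral basis, chosen
so that $\lambda(\chi(a))\ne0$. Apply $\lambda\circ\chi$ to all Taylor coefficients of the
coefficient series of $P$. This map is $\Q$-linear and $Y$ has rational coefficients, so
(\ref{ADE}) is preserved. The new polynomial is non-zero and has coefficients in $\T_0$.

Among such polynomials choose $P$ of the smallest total degree. Then the series
$$ P_i=\frac{\partial P}{\partial y_i}(Y,\vartheta Y,\ldots,\vartheta^rY),\qquad 0\le i\le r, $$
do not all vanish. Let $s$ be the smallest of their orders at $u=0$, and let $P_{i,s}$ be the
coefficient of $u^s$ in $P_i$. The polynomial $Q(x)=\sum_iP_{i,s}x^i$ is non-zero, and after
multiplying $P$ by an integer it has integer coefficients. Fix an integer $\mu>s$ such that
$Q(x)\ne0$ for $x>\mu$. Write $Y=Y^*+u^\mu W$, where $Y^*$ is a polynomial of degree at most
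$\mu$ and $W=\sum_{n\ge1}W_nu^n$.

Expand (\ref{ADE}) by Taylor's formula around $Y^*$, using
$\vartheta^i(u^\mu W)=u^\mu(\vartheta+\mu)^iW$. The partial derivatives of $P$ at $Y^*$ agree with
the $P_i$ modulo $u^{\mu+1}$. So the part linear in $W$ is $u^{\mu+s}Q(\vartheta+\mu)W$ plus terms
whose coefficients are divisible by $u^{\mu+s+1}$. The terms of higher degree in $W$ have
coefficients divisible by $u^{2\mu}$, hence by $u^{\mu+s+1}$. As $W(0)=0$, the equation forces the
term free of $W$ to be divisible by $u^{\mu+s+1}$ as well. Dividing by $u^{\mu+s}$ we obtain
$$ Q(\vartheta+\mu)W=u\,R(W,\vartheta W,\ldots,\vartheta^rW), $$
where $R$ is a polynomial with coefficients in $\T_0$. Thus $Q(n+\mu)W_n$ is an integer
combination of products
\begin{equation}\label{PROD}
 g_{n_0}W_{n_1}\cdots W_{n_d},\qquad n_0+n_1+\ldots+n_d=n-1,\quad d\ge0,
\end{equation}
where $g$ is one of the finitely many coefficient series of $R$.

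Choose $\Delta$ and $N$ anew, common to these series, and put
$$ E_n=\prod_{k=1}^n|Q(k+\mu)|^{\lfloor n/k\rfloor}. $$
Then $\log E_n=O(n\log^2n)$, the sequence $E$ is a scale, and $Q(n+\mu)E_{n-1}$ divides $E_n$. We
show by induction that $\Delta_nE_nW_n\in\Z[1/N]$. If this holds for all smaller indices, then
each product (\ref{PROD}) falls into $\Z[1/N]$ after multiplication by
$\Delta_{n_0}\prod_{a\ge1}\Delta_{n_a}E_{n_a}$, and this number divides $\Delta_{n-1}E_{n-1}$.
Hence $\Delta_{n-1}E_{n-1}Q(n+\mu)W_n\in\Z[1/N]$, which completes the induction. So $W\in\T_0$,
and therefore $Y\in\T_0$. $\Box$

\paragraph{Proof of Theorem \ref{MAIN}}
The expansions were obtained in Theorems \ref{SERIES} and \ref{COEF}. Let $Y$ be $F$ or $G$, and
suppose that it is differentially algebraic over $\T$. Take $\Delta$ and $N$ from Lemma
\ref{HURW}. For $n>4N$ the number $d_n^*$ is coprime to $N$, so it divides $\Delta_n$. By
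Corollary \ref{DENOM} we get $\log\Delta_n\ge cn^2/\log n$ for large $n$, which is impossible for
a scale.

It remains to treat $Y\circ X$. Write $X(t)=bt^k(1+\tilde X(t))$ with $b\ne0$, $k\ge1$ and
$\tilde X(0)=0$. The series $\tilde X$ is tame, as we may adjoin $1/b$ to $\Omega$. The binomial
series $(1+u)^{1/k}$ has coefficients in $\Z[1/k]$. By Lemma \ref{CLOS}, the series
$t(1+\tilde X(t))^{1/k}$ is tame, and so are its compositional inverse $S(z)$ and $1/S'(z)$. Note
that $X(S(z))=bz^k$.

Suppose that $Y\circ X$ is differentially algebraic over $\T$. Substitute $t=S(z)$ in its
equation and use $d/dt=S'(z)^{-1}d/dz$. This acts on the successive derivatives by an invertible
triangular transformation, so we get a non-trivial equation with tame coefficients for
$Y(bz^k)$. Write it in terms of $z\,d/dz$, which acts on series in $u=bz^k$ as $k\,u\,d/du$. Split
each coefficient as $\sum_{\rho=0}^{k-1}z^\rho g^{(\rho)}(bz^k)$. The series $g^{(\rho)}$ are tame
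by (\ref{TAMEDEF}). The terms belonging to each residue $\rho$ must vanish separately, and for at
least one $\rho$ they form a non-trivial equation for $Y$ over $\T$. This has just been excluded.
$\Box$

\section{General homogeneous activity measures}\label{GENS}

For other activity measures the coefficients in (\ref{AN}) need not be rational. The rectangular
case can nevertheless be propagated by a standard specialisation argument with minors of Taylor
coefficients, which is used for the Ising model in \cite{TU}.

\begin{theorem}\label{GEN}
Let $\M$ be any homogeneous activity measure. For all but countably many $s>0$, the free energy
$f^{\M+s\M_\square}$ satisfies no equation $P(\beta,y,y',\ldots,y^{(r)})=0$, with $P$ a non-zero
complex polynomial, on any subinterval of $(10,\infty)$.
\end{theorem}

\paragraph{Proof}
By dilation, $f^{s\M'}=s^2f^{\M'}$ for every homogeneous $\M'$. So it suffices to consider
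$\M_t=\M_\square+t\M$ with $t=1/s$. By homogeneity there is $C>0$ with
$L^{\M}\le CL^{\M_\square}$ on all segments. In the integral defining $a_n(\M_t)$, write $\M_t$ by
means of its density with respect to $\M_1$. This density is affine in $t$ and bounded by
$1+|t|$. For complex $t$ with $\operatorname{Re}t>-1/(2C)$ we have
$$ \operatorname{Re}\big(L^{\M_\square}+tL^{\M}\big)\ge\tfrac12L^{\M_\square}
   \ge\frac{L^{\M_1}}{2+2C}. $$
The integrand is therefore holomorphic in $t$ and dominated, up to the factor $(1+|t|)^n$, by the
measure $|\Psi^{[1/(2+2C)]}|$ built from $\M_1$. By Theorem \ref{SERIES} the dominating integral is
finite. Hence $t\mapsto a_n(\M_t)$ extends holomorphically to this half-plane.

Put $\Phi_t(z)=\sum_na_n(\M_t)z^{n-2}$, so that $\Phi_0(z)=F(z^2/4)$. Fix $r$ and $d$, and
consider the finitely many monomials of degree at most $d$ in $z,\Phi_t,\Phi_t',\ldots,
\Phi_t^{(r)}$. By Theorem \ref{MAIN} they are linearly independent power series at $t=0$. So the
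matrix of their Taylor coefficients has a minor of full size which is non-zero at $t=0$. This
minor is holomorphic in $t$ and has at most countably many zeros. Outside the union of these
zero sets over all $r$ and $d$, the series $\Phi_t$ is not differentially algebraic over $\C[z]$.
We conclude as in Corollary \ref{NOADE}. $\Box$

\medskip
In particular, there are non-solvable fields with activity measures arbitrarily close to the
isotropic one. Two questions are not settled here. Theorem \ref{GEN} does not decide the case of
the isotropic Arak field itself. Also, our results concern the low temperature free energy and
its analytic continuations. They exclude a formula of the kind considered which holds at all
temperatures, or throughout the ordered phase, but say nothing about a separate formula valid
only on the high temperature side of the phase transition.

\end{document}
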